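# Exact sampling for sums and maxima on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distributional fixed-point equations
$$R\stackrel{\mathcal D}{=}Q+\sum_{i=1}^N C_iR_i\qquad\text{and}\qquad R\stackrel{\mathcal D}{=}Q\vee\bigvee_{i=1}^N C_iR_i$$
with nonnegative coefficients. Their endogenous solutions depend on an entire weighted branching tree, which typically grows exponentially. We show that both can be sampled exactly in finite expected time. We assume the usual contraction condition, a moment condition and, for the sum only, a smoothness condition that cannot be omitted. In the Cramér–Lundberg case we sample exactly from the law of $R$ given $R>x$ in expected time $O(\log x)$. At the same cost we obtain an unbiased estimator of $P(R>x)$ with bounded relative error. Thus, up to a constant factor, rare events on a tree are as cheap to simulate as those of a single random walk under Siegmund's algorithm.

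## 1. Introduction

Much of the literature on weighted branching processes concerns the equations
$$R\stackrel{\mathcal D}{=}Q+\sum_{i=1}^N C_iR_i \tag{1.1}$$
and
$$R\stackrel{\mathcal D}{=}Q\vee\bigvee_{i=1}^N C_iR_i. \tag{1.2}$$
Here $(N,Q,C_1,\dots,C_N)$ is a nonnegative random vector, and the $R_i$ are independent copies of $R$ that do not depend on it. Equation (1.1) is the nonhomogeneous smoothing transform, which arises in the analysis of PageRank and of recursive algorithms [17]. After taking logarithms, (1.2) becomes the high-order Lindley equation, which governs queues with synchronization and the all-time maximum of a branching random walk [3, 20]. In both cases the solution of interest is the endogenous one, built on a random tree. If $E[\sum_iC_i^\alpha]=1$ and some further conditions hold, then $P(R>x)\sim Hx^{-\alpha}$ [15, 17, 18]. The law of $R$ is rarely explicit, so one turns to simulation.

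For $N\equiv1$ the simulation problem is well understood. Exact samplers exist for the maximum of a random walk [13] and for perpetuities [6, 14]. Efficient tail estimators were obtained by Siegmund [28] for the former, and in [5, 8] for the latter.

Less is known with branching. The standard method is the population dynamics algorithm [7, 27], whose output is approximate. Exact samplers were constructed for the Quicksort limit law and related equations in [11, 12]. They rest on analytic estimates for the density in question and are shown to halt almost surely.

For tail probabilities, Collamore, Vidyashankar and Xu [9] gave a consistent, strongly efficient importance sampler for equations related to the smoothing transform. Basrak, Conroy, Olvera-Cravioto and Palmowski [1], whose paper is our starting point, obtained an unbiased and strongly efficient estimator for (1.2) by tilting one path of the tree. Their estimator must check that this path is the first to exceed $x$. It therefore generates order $\log x$ complete generations, at a cost that is a power of $x$ when $E[N]>1$. Conroy and Olvera-Cravioto [10] avoid this growth by using population dynamics approximations. For first passage times of branching random walks, polynomial cost is achieved in [4] at the price of a small bias.

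The goal of this paper is to remove both the bias and the growth, for both equations. We give: 1) an exact sampler for $R$ with finite expected running time, and 2) an exact sampler for $R$ given $R>x$, together with an unbiased and strongly efficient estimator of $P(R>x)$, with expected running time $O(\log x)$. To our knowledge, neither was available for a general class of branching vectors. The harder equation is (1.1), since every node of the infinite tree affects the value of the sum.

There are three steps.

First, we generate the tree from the root together with marks that bound the contribution of every unexplored subtree. This is in the spirit of dominated coupling from the past [22], A\* sampling [25] and $\varepsilon$-strong simulation [2]. The marks are produced with a Bernoulli factory [16, 21, 26].

Second, we write one uniform variable in the tree as a mixture of Beta variables. Their densities are polynomials that vanish to high order at the endpoints. This allows a rejection step that accounts exactly for the infinite remainder and rarely looks deep into the tree.

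Third, we reach the tail through a pathwise version of the telescoping sum behind implicit renewal theory [15, 17]. We combine it with the spinal change of measure of [1, 24] and a canonical choice of path, as in the method of Karp and Luby [19].

Section 2 sets out the model and constructs the marks. Section 3 states the main results, Section 4 describes the algorithms, and Section 5 contains the proofs.

## 2. The weighted branching process

Let $\psi=(N,Q,C_1,\dots,C_N)$, with $N\in\{0,1,2,\dots\}$, $Q\ge0$ and $P(Q>0)>0$. Children of weight zero can be deleted, so we assume $C_i>0$. The coordinates of $\psi$ may be dependent.

Nodes are finite sequences of positive integers, and the root is $\emptyset$. Each node $u$ carries an independent copy $\psi_u$ of $\psi$ and has children $u1,\dots,uN_u$. Let $|u|$ be the generation of $u$ and $A_n$ the set of nodes in generation $n$. Put $\Pi_\emptyset=1$ and $\Pi_{ui}=\Pi_uC_{ui}$, and write $\Pi_{u,v}=\Pi_v/\Pi_u$ when $v$ descends from $u$. The endogenous solutions of (1.1) and (1.2) are
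$$R=\sum_u\Pi_uQ_u\qquad\text{and}\qquad R=\bigvee_u\Pi_uQ_u ,$$
respectively. We write $R_u$ for the same quantity computed on the subtree rooted at $u$.

### 2.1. Assumptions and cost

Let $\rho_s=E[\sum_{i=1}^NC_i^s]$. Given $\gamma>0$, put
$$c_0=1+Q^\gamma,\qquad c_i=C_i^\gamma\quad(1\le i\le N),\qquad M=\sum_{i=0}^Nc_i .$$

**Assumption 2.1.** There are $\gamma>0$, $p>1$ and a function $w=w(\psi)\ge M^p$ such that:

(a) $\rho_\gamma<1$ and $\rho_{\gamma p}<1$, with $\gamma<1$ in the case of (1.1);

(b) $E[(1+N)w]<\infty$.

Apart from moments, this is the standard sufficient condition for $R<\infty$. Indeed, if $M$ has a moment of order above one, then $\rho_\gamma<1$ implies $\rho_{\gamma p}<1$ for $p$ near one. Likewise, $\rho_1<1$ and $E[N]<\infty$ imply $\rho_\gamma<1$ for $\gamma$ slightly below one.

**Assumption 2.2** (needed for (1.1) only). We have $\psi=\psi(U)$, where
$$\psi(t)=(N,\;Q^0+td_0,\;C_1^0+td_1,\dots,C_N^0+td_N).$$
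The variables $Q^0,C_i^0,d_i$ are nonnegative, and $P(d_0+\dots+d_N>0)>0$. The variable $U$ is uniform on $(0,1)$ and independent of $(N,Q^0,\{C_i^0\},\{d_i\})$.

This holds, for example, if the conditional law of $Q$ or of $C_1$ given the other coordinates has a density bounded below on some interval.

**Assumption 2.3** (needed for rare events only). We have $\rho_\alpha=1$ for some $\alpha\in(\gamma p,\gamma(p+1))$, and $w\ge M^{p+1}$.

If $\rho_\gamma<1=\rho_\alpha$ with $\gamma<\alpha$, then any $p$ with $1\vee(\alpha/\gamma-1)<p<\alpha/\gamma$ places $\alpha$ in this interval, and $\rho_{\gamma p}<1$ by convexity.

We charge one unit for each arithmetic operation, comparison, power, logarithm, integer part or uniform random variable. The algorithms know $\gamma$, $p$ and $\bar w=E[w]$. Under Assumption 2.3 they also know $\alpha$ and $\rho_\gamma$. Otherwise they access the law of $\psi$ only through independent draws from
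$$P_w(d\psi)=w(\psi)P(d\psi)/\bar w .$$
A draw costs $1+N$. It reveals $\psi$, $w(\psi)$ and, under Assumption 2.2, the decomposition of $\psi$.

By rejection we can then draw, at finite expected cost, from any law with $P$-density proportional to a given function $g\le w$, and in particular from $P$. Access to a tilted law is also assumed in [1]. If $\psi$ is bounded, we may take $w$ constant, so that $P_w=P$.

### 2.2. Upper bounds generated from the root

From now on $\gamma<1$. For (1.2) this loses no generality, because raising $Q$, $C_i$ and $R$ to the power $2\gamma$ preserves the equation and replaces $\gamma$ by $1/2$. We are also free to multiply $Q$ by a constant $\varepsilon\in(0,1)$. This multiplies $R$ by $\varepsilon$ and preserves the bounds on $M$ in terms of the original $w$. Both changes are undone on output.

A *mark* is a random variable $B$ with law
$$P(B=2^j)=\nu_j:=(1-2^{-p})2^{-jp},\qquad j\ge0 .$$
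For every $s>0$,
$$P(B>s)\le s^{-p},\qquad E[B;B>s]\le\frac p{p-1}s^{1-p}. \tag{2.1}$$

Fix an integer $k\ge2$. A *block* consists of the vectors $\psi_u$, $|u|<k$, and a mark $B_u$ for each *leaf* $u\in A_k$. Under $P$, the marks are independent copies of $B$, independent of the vectors. Define
$$Q^{(k)}=\sum_{|u|<k}\Pi_uQ_u,\qquad S^\circ=\sum_{|u|<k}(\Pi_uQ_u)^\gamma,$$
$$S=S^\circ+\sum_{u\in A_k}\Pi_u^\gamma,\qquad B'=S^\circ+\sum_{u\in A_k}\Pi_u^\gamma B_u .$$
The *class* $I$ of the block is the least $j\ge0$ with $B'\le2^{j-1}$.

For (1.2), call a block *regular* if $B'\le1/2$ and $Q^{(k)}>0$. For (1.1), let $B'(t)$ and $Q^{(k)}(t)$ be the values obtained when the root vector is $\psi(t)$, and call the block *regular* if $B'(1)\le1/2$ and $Q^{(k)}(1)>Q^{(k)}(0)$. Regular blocks have class $0$. For (1.1), regularity does not depend on the root's variable $U$.

**Lemma 2.4.** *For all large $k$, and then all small $\varepsilon$, a block is regular with positive probability and*
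$$\Lambda E[S^p]\le\frac14,\qquad\text{where }\ \Lambda=\frac{p\,8^p}{(p-1)(1-2^{-p})}. \tag{2.2}$$

We fix such $k$ and $\varepsilon$.

**Lemma 2.5.** *We have $\theta_j:=P(I=j)\le\nu_j/4$ for $j\ge1$. Consequently*
$$P_0=P(\,\cdot\mid I=0),\qquad P_j=\frac{P(\,\cdot\,,I=j)}{\nu_j}+\Big(1-\frac{\theta_j}{\nu_j}\Big)P_0\quad(j\ge1)$$
*are probability measures on blocks, and $\sum_{j\ge0}\nu_jP_j=P$. Moreover:*

*(a) a block can be drawn from $P_j$ at an expected cost bounded uniformly in $j$;*

*(b) for all large $b$ and every $j$, the expected number of leaves with mark above $b$ under $P_j$ is at most $1/2$.*

We now build the *marked tree*. Give the root a mark with law $\nu$. Attach to each node with mark $2^j$ an independent block with law $P_j$, and continue from the leaves of that block.

Since $\sum_j\nu_jP_j=P$, induction on $n$ shows that the vectors in generations below $nk$ have their original law, and that the marks in $A_{nk}$ are i.i.d. and independent of these vectors. Thus, if we ignore the marks, we recover the original weighted branching process.

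Put $\bar R_u=B_u^{1/\gamma}$. The block at a marked node $u$ satisfies $B'\le B_u/2$. Since $\gamma<1$, this gives
$$\sum_v\Pi_{u,v}^\gamma B_v\le\frac{B_u}2,\qquad Q_u^{(k)}+\sum_v\Pi_{u,v}\bar R_v\le\frac{\bar R_u}2, \tag{2.3}$$
where $v$ runs over the leaves of that block. Iterating, we obtain for both equations
$$R_u\le\bar R_u,\qquad\sum_v\Pi_{u,v}^\gamma B_v\le2B_u, \tag{2.4}$$
where now $v$ runs over $u$ and all its marked descendants.

To *expand* a marked node is to reveal its block. After finitely many expansions, the revealed marked nodes that have not been expanded form the *frontier* $\mathcal L$. Given what has been revealed, the subtrees at the frontier are independent marked trees with the given root marks.

### 2.3. Change of measure along a path

Suppose Assumption 2.3 holds. For $s\in\{\gamma,\alpha\}$, an *$s$-step* from a node draws its vector with $P$-density $\rho_s^{-1}\sum_iC_i^s$, and then moves to child $i$ with probability proportional to $C_i^s$. The pair $(\psi,i)$ has density $C_i^s/\rho_s$ with respect to $P$ times counting measure. The $\alpha$-steps generate the spine of [1]. Both kinds of step have finite expected cost, because
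$$\sum_iC_i^s\le M^{s/\gamma}\le w\qquad\text{for }\gamma\le s\le\gamma(p+1). \tag{2.5}$$

Let $T_u=\max_iC_{ui}R_{ui}$, with $T_u=0$ if $N_u=0$. The *heavy path* starts at the root and always moves to the first child attaining this maximum. For $x>0$ define
$$\omega_u=\frac2x\,\mathrm{Leb}\big([\Pi_uT_u,\Pi_uR_u]\cap[x/2,x]\big).$$
Fix $q\in[1,p)$ such that $\kappa:=\gamma(q+1)>\alpha$.

**Lemma 2.6.** *On the event $\{R>x\}$, the $\omega_u$ sum to one along the heavy path. For every $u$,*
$$\omega_u\le\min\{1,(2\Pi_u/x)^\kappa\}\cdot\max\{1,(R_u-T_u)^\gamma R_u^{\gamma q}\}. \tag{2.6}$$

The gain over $\alpha$ in the exponent $\kappa$ comes from the factor $R_u-T_u$, which does not involve the largest term at $u$.

## 3. Main results

The algorithms, given in Section 4, have four tuning parameters: $k$, $1/\varepsilon$, $b$ and an integer $L$. The theorems hold once these are large enough, chosen in this order.

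**Theorem 3.1.** *Suppose Assumption 2.1 holds and, in the case of (1.1), also Assumption 2.2. For every mark $B$, the procedure* Sample$(B)$ *returns a random variable with the conditional law of $R$ given $B_\emptyset=B$. Its expected cost is bounded uniformly in $B$. In particular, by drawing $B$ from $\nu$, the endogenous solution $R$ can be sampled exactly in finite expected time.*

**Theorem 3.2.** *Suppose that Assumption 2.3 holds as well. For $x\ge1$, Algorithm 2 has expected cost $O(1+\log x)$, and it either rejects or accepts a value $R^*$. There is a constant $K_*$, computable from the inputs, such that for all Borel sets $A$,*
$$P(\text{accept},\ R^*\in A)=\frac{x^\alpha}{K_*}\,P(R\in A,\ R>x). \tag{3.1}$$
*The acceptance probability is bounded away from zero for $x\ge1$. Consequently:*

*(a) $Z(x)=K_*x^{-\alpha}1(\text{accept})$ is an unbiased estimator of $P(R>x)$, and $Z(x)/P(R>x)$ is bounded by a constant independent of $x$;*

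*(b) repeating the algorithm until it accepts gives an exact sample of $R$ given $R>x$, in expected time $O(1+\log x)$.*

**Remark 3.3.** Assumption 2.2 cannot simply be dropped. Take $N\equiv1$, $C_1\equiv1/2$ and $Q$ Bernoulli with parameter $\theta\in(0,1)$. Assumption 2.1 holds with a constant $w$. The laws of $R=\sum_n2^{-n}Q_n$ for different $\theta$ are mutually singular, by the law of large numbers for binary digits. On the other hand, a procedure that halts almost surely sees finitely many $Q$'s, so its output laws for different $\theta$ are equivalent. Hence no procedure is exact for two values of $\theta$. Under the assumptions of Theorem 3.1, a common choice of tuning parameters serves any finite family of laws with the same $\gamma,p,\bar w$.

**Remark 3.4.** No non-arithmeticity is required. The theorems do not cover the boundary case $\inf_s\rho_s=1$, or the martingale case $\rho_1=1$ of (1.1), which includes Quicksort and Mandelbrot cascades. For i.i.d. weights independent of $N$, Assumption 2.1(b) requires slightly more than two moments of $N$. The constants in the running times are large, and we have not tried to optimize them.

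## 4. The sampling algorithms

### 4.1. Sampling $R$

For (1.1), the marks approximate $R$ within $\delta$ at a cost of order $\delta^{-\gamma/(1-\gamma)}$. Deciding whether $R$ exceeds a threshold in this way may take infinite expected time. A high power of the distance to the threshold can, however, be realized as the probability of heads at bounded expected cost. Fix an integer $J_0>\gamma/(1-\gamma)$. An *inspection* of a block means a bounded number of operations for each of its nodes.

**Lemma 4.1.** *Consider (1.1). Let $\mathcal L$ be a frontier, and let $a_u\ge0$, $u\in\mathcal L$, be known numbers with $\sum_ua_u^\gamma B_u\le1$. For $v$ equal to $u\in\mathcal L$ or a marked descendant of it, put $a_v=a_u\Pi_{u,v}$ and $e_v=a_v^\gamma B_v$. Let*
$$Z=z+\sum_{u\in\mathcal L}a_uR_u\qquad\text{or}\qquad Z=z-\sum_{u\in\mathcal L}a_uR_u,$$
*where $z$ is known and $Z\le1$ for all possible values $R_u\in[0,\bar R_u]$.*

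*For each integer $J\ge J_0$ there is a procedure with the following properties, conditionally on the entire marked tree. It returns heads with probability $(Z^+)^J$. On average it inspects the block at $v$ at most $KJe_v$ times, and uses at most $KJ(1+|\mathcal L|)$ other operations. Here $K$ depends only on $\gamma$.*

Algorithm 1 consists of two procedures that call each other. Each works on a marked tree with root mark $B$, and blocks are stored once revealed.

**Algorithm 1.**

*Sample$(B)$.*

1. Expand frontier nodes with mark above $b$ until none is left.
2. For each frontier node $u$, set $R_u=$ Core$(B_u)$. Return the resulting value of $R$.

*Core$(B)$, for $B\le b$.*

1. Expand frontier nodes in breadth-first order until a regular block appears. If the frontier becomes empty first, return $R$. Otherwise let $\mathcal L$ be the frontier.

2. *For (1.2).* Let $a>0$ be the largest revealed $\Pi_uQ_u$, and let $D^\gamma=\sum_{u\in\mathcal L}\Pi_u^\gamma B_u$. If $D>La$, go to Step 4. Otherwise expand nodes with $\Pi_u\bar R_u>a$ until none is left, and return the largest revealed $\Pi_uQ_u$.

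3. *For (1.1).* Discard the variable $U$ at the root of the regular block. As a function of its value $t$, write
$$R(t)=r(t)+\sum_{u\in\mathcal L}\Pi_u(t)R_u,$$
where $r(t)$ is the sum of the revealed terms. Put
$$a=r(1)-r(0)>0,\qquad D^\gamma=a^\gamma+\sum_{u\in\mathcal L}\Pi_u(1)^\gamma B_u .$$
Draw $J$ uniformly from $\{0,\dots,L\}$.

   - If $D\le La$ and $J_0\le J\le L-J_0$, repeat the following. Draw $Y$ uniformly from $[r(0),r(0)+D]$. Using Lemma 4.1, toss two coins with probabilities
$$\Big(\frac{(Y-R(0))^+}D\Big)^J\qquad\text{and}\qquad\Big(\frac{(R(1)-Y)^+}D\Big)^{L-J}.$$
   Return $Y$ as soon as both show heads.
   - Otherwise draw a new $U$ from $\mathrm{Beta}(J+1,L-J+1)$ and go to Step 4.

4. For each $u\in\mathcal L$, set $R_u=$ Sample$(B_u)$. Return the resulting value of $R$.

### 4.2. Sampling in the tail

Let $\beta=E[B^q]<\infty$. Given $\psi$ and marks $B_1,\dots,B_N$, put $y_0=1$, $y_i=B_i^q/\beta$, and
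$$\Gamma=\frac w{\bar wM^2}\Big(\sum_{j\ne l}c_jc_ly_jy_l+\sum_jc_j^2y_j\Big), \tag{4.1}$$
with indices in $\{0,\dots,N\}$. Expanding the square of $\sum_j c_jy_j$ evaluates $\Gamma$ in $O(1+N)$ operations.

**Algorithm 2** (input $x$).

1. Draw $\xi$ with density $(\kappa-\alpha)\xi^{\kappa-\alpha-1}$ on $(0,1)$, and set $z=x\xi/2$.
2. From the root, make $\alpha$-steps until the current node $v$ has $\Pi_v>z$. If $z<1$, then $v$ is the root.
3. Make a further $n$ $\gamma$-steps, where $n\ge0$ is drawn with probability $(1-\rho_\gamma)\rho_\gamma^n$. Call the last node $u$.
4. Draw $\psi_u$ from $P_w$, and two independent indices $j,l\in\{0,\dots,N_u\}$, each equal to $i$ with probability $c_i/M$. Give the children of $u$ independent marks $B_i$. The law of $B_i$ is $\nu$ biased by $B^q$ if $i\in\{j,l\}$, and $\nu$ otherwise. Set $R_{ui}=$ Sample$(B_i)$.
5. For every other node that is a child of the path but not on it, draw an independent copy of $R$ by Theorem 3.1. Compute the values along the path, from $u$ back to the root.
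6. Reject unless $\Pi_u>z$, $R>x$, and $u$ lies on the heavy path. If all three hold, accept $R^*=R$ with probability
$$\Big(\frac z{\Pi_v}\Big)^\alpha\Big(\frac{\Pi_v}{\Pi_u}\Big)^\gamma\,\frac{\omega_u}{\bar w\beta^2\,\Gamma\,\min\{1,(2\Pi_u/x)^\kappa\}}, \tag{4.2}$$
where $\Gamma$ is evaluated at $u$. Otherwise reject.

### 4.3. Examples

**Example 4.2** (Bounded vectors). Let $N\equiv2$, $Q\equiv1$ and $C_i=2V_i^4$, with $V_1,V_2$ independent and uniform on $(0,1)$. Then $\rho_s=2^{s+1}/(4s+1)$ and $\alpha\approx2.41$. All three assumptions hold with $\gamma=0.9$, $p=2$ and $w$ constant. Only untilted draws of $\psi$ are needed.

**Example 4.3** (Independent weights). Let $N,Q,C_1,C_2,\dots$ be independent, with the $C_i$ identically distributed, and put $s=\gamma(p+1)$. By Jensen's inequality,
$$w=(N+2)^p\Big(1+Q^s+\sum_iC_i^s\Big)\ge M^{p+1}.$$
A draw from $P_w$ reweights the law of $N$ and then tilts at most one other coordinate by its $s$th power.

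The branching $M/M/1$ experiment in [1] is of this type. There $\log C_i$ is a difference of exponential variables with rates $5$ and $1/4$, $\log Q$ is exponential with rate $9$, $N$ is Poisson$(2)$ conditioned to be positive, and $\alpha\approx4.374$. With $\gamma=0.8$ and $p=5$, our theorems apply to both the maximum and the sum.

## 5. Proofs

The letter $K$ denotes finite constants that may depend on the law of $\psi$ and on the tuning parameters, but not on $x$ or on the marks. We use Wald's identity in the following form: if each stage of a procedure has conditional expected cost at most $K$ given the past, then the expected total cost is at most $K$ times the expected number of stages.

### 5.1. The marked tree

We first need a tilted law for the vectors of a block. Let $S_n$ denote $S$ for a block of height $n$. Then $S_0=1$ and $S_n=Q^\gamma+\sum_{i\ge1}c_iS_{n-1,i}$, where the second subscript refers to the subtree at child $i$. Define $w_0=1$ and
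$$w_n=\frac wM\Big(c_0\bar w^{\,n-1}+\sum_{i=1}^Nc_iw_{n-1,i}\Big).$$
Jensen's inequality gives $S_n^p\le M^{p-1}(c_0+\sum_{i\ge1}c_iS_{n-1,i}^p)$. By induction,
$$S_n^p\le w_n,\qquad E[w_n]=\bar w^{\,n}. \tag{5.1}$$

To draw $n$ generations with density $w_n/\bar w^{\,n}$, draw the root vector from $P_w$ and select $i\in\{0,\dots,N\}$ with probability $c_i/M$. If $i\ge1$, draw the subtree at child $i$ recursively from the tilted law. Draw all other subtrees under $P$. The expected cost is finite by Assumption 2.1(b).

**Proof of Lemma 2.4.** Lemma 4.3 of [17] implies the following. If weights $c_i\ge0$ satisfy $E[(\sum_ic_i)^p]<\infty$, $E[\sum_ic_i]<1$ and $E[\sum_ic_i^p]<1$, then the $p$th moment of the total weight of generation $k$ decays geometrically in $k$. Applied to the weights $C_i^\gamma$, this gives
$$E\Big[\Big(\sum_{u\in A_k}\Pi_u^\gamma\Big)^p\Big]\to0 .$$
For fixed $k$, the $p$th moment of $S^\circ$ is finite by (5.1), and it is proportional to $\varepsilon^{\gamma p}$. This proves (2.2).

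For (1.1), let $\mathcal E=\{d_0+\sum_id_iQ_i>0\}$, where $Q_i$ belongs to child $i$. The probability of $\mathcal E$ is positive and does not depend on $k$ or $\varepsilon$. On $\mathcal E$ we have $Q^{(k)}(1)>Q^{(k)}(0)$.

The contribution of the leaves to $B'(1)$ is $\sum_iC_i(1)^\gamma\Xi_i$, where the $\Xi_i$ are independent of the root vector and have mean $\rho_\gamma^{k-1}E[B]$. It therefore tends to zero in probability as $k\to\infty$. For fixed $k$, the rest of $B'(1)$ tends to zero with $\varepsilon$. Hence we can ensure $P(B'(1)>1/2)<P(\mathcal E)$, and then regular blocks have positive probability. For (1.2), use $\mathcal E=\{Q>0\}$ and $B'$ instead. ∎

**Proof of Lemma 2.5.** Fix $j\ge1$. Given the vectors of a block with $S>0$, put $s=2^{j-3}/S$ and $g(s)=E[B;B>s]$, and generate marks as follows. Select leaf $u$ with probability $\Pi_u^\gamma/S$, or no leaf with probability $S^\circ/S$. Draw the mark of the selected leaf from $\nu$ biased by $B1(B>s)$, which amounts to drawing a shifted geometric variable. Draw all other marks from $\nu$. Relative to i.i.d. marks, the density is
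$$\ell=\frac1S\Big(S^\circ+\sum_{u\in A_k}\Pi_u^\gamma\frac{B_u1(B_u>s)}{g(s)}\Big).$$
If $S=0$, then $I=0$, and we use i.i.d. marks and put $\ell=1$.

On $\{I=j\}$ we have $B'>2^{j-2}=2sS$. Regard $S^\circ$ as a term with mark $1$. The terms of $B'$ with mark at most $s$ contribute at most $sS$. Therefore, by (2.1),
$$sS<S^\circ1(s<1)+\sum_u\Pi_u^\gamma B_u1(B_u>s)\le\frac p{p-1}s^{1-p}S\ell .$$
It follows that
$$1(I=j)\le\frac p{p-1}s^{-p}\ell=\Lambda\nu_jS^p\ell\le\Lambda\nu_jw_k\ell. \tag{5.2}$$
Taking expectations in the middle term and using (2.2) gives $\theta_j\le\nu_j/4$. In particular $\theta_0\ge3/4$. Since $\nu_0+\sum_{j\ge1}(\nu_j-\theta_j)=\theta_0$, we obtain $\sum_j\nu_jP_j=P$.

(a) A *trial* draws a block with density $w_k\ell/\bar w^{\,k}$ and accepts it with probability $1(I=j)/(\Lambda\nu_jw_k\ell)$. This is at most one by (5.2). Put $\Lambda'=\Lambda\bar w^{\,k}$. A trial is accepted with probability $\theta_j/(\Lambda'\nu_j)$, and an accepted block has law $P(\cdot\mid I=j)$. The expected cost of a trial is bounded uniformly in $j$.

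We use Huber's Bernoulli factory [16, Theorem 1]. Given $C>1$, $\delta\in(0,1)$ and flips of a coin with unknown probability $\pi$ satisfying $C\pi\le1-\delta$, it produces a coin with probability $C\pi$. It uses at most $9.5C/\delta$ flips on average, and bounded work per flip.

With $C=\Lambda'$ and $\delta=1/2$, it turns trials into a coin with probability $\theta_j/\nu_j$. On heads, run fresh trials until one is accepted. The expected number of these additional trials, including the probability of heads, is at most $\Lambda'$. On tails, or when $j=0$, draw blocks from $P$ until one has class $0$, which takes at most $4/3$ draws on average. The result has law $P_j$, and its expected cost is bounded.

(b) Let $n_b$ be the number of leaves with mark above $b$. Let $\widehat E$ refer to the block proposed in a trial. In that block all marks but at most one are drawn from $\nu$, so $\widehat E[(n_b-1)^+]\le\widehat E[|A_k|]\,b^{-p}$. Using $n_b\le1+(n_b-1)^+$ and (5.2), the mean of $n_b$ under $P_j$ is at most
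$$\frac{\theta_j}{\nu_j}+\Lambda'\,\widehat E[(n_b-1)^+]+\frac43E[n_b]\le\frac14+\Big(\Lambda'\widehat E[|A_k|]+\frac43E[|A_k|]\Big)b^{-p}.$$
For $j=0$ only the last term on the left is needed. The coefficient of $b^{-p}$ is finite and does not depend on $j$. ∎

### 5.2. Proof of Theorem 3.1

**Proof of Lemma 4.1.** We condition on the marked tree throughout.

*A coin with probability $R_v/\bar R_v$.* Perform the following descent from $v$. At the current marked node $v'$, declare success with probability $Q^{(k)}_{v'}/\bar R_{v'}$. Move to a leaf $v''$ of its block with probability $\Pi_{v',v''}\bar R_{v''}/\bar R_{v'}$. Otherwise declare failure.

By (2.3) these probabilities are legitimate, and the descent stops almost surely. It visits $v'$ with probability $\Pi_{v,v'}\bar R_{v'}/\bar R_v$. Hence it succeeds with probability
$$\sum_{v'}\frac{\Pi_{v,v'}Q^{(k)}_{v'}}{\bar R_v}=\frac{R_v}{\bar R_v}.$$

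*Nested intervals.* For $i\ge0$ put $\eta_i=2^{-i\gamma/(1-\gamma)}$. Let $\mathcal L_i$ be the frontier obtained from $\mathcal L$ by expanding all nodes with $e_v>\eta_i$. By (2.3) and (2.4) there are finitely many such nodes, and $\sum_{v\in\mathcal L_i}e_v\le1$. Note that $\mathcal L_0=\mathcal L$.

Letting each $R_v$, $v\in\mathcal L_i$, range over $[0,\bar R_v]$ gives a computable interval $[l_i,h_i]$ containing $Z$. These intervals are nested by (2.3). Moreover $h_0\le1$, and
$$h_i-l_i=\sum_{v\in\mathcal L_i}e_v^{1/\gamma}\le\eta_i^{1/\gamma-1}=2^{-i}. \tag{5.3}$$

If $l_i\ge0$ and $h_i>0$, we can toss a coin with probability $Z/h_i$. Return heads with probability $l_i/h_i$. Otherwise choose $v\in\mathcal L_i$ with probability $a_v\bar R_v/(h_i-l_i)$ and run the descent from $v$. If $Z$ has the plus sign, return heads when the descent succeeds. If it has the minus sign, return heads when the descent fails.

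*The procedure.* Put $h_{-1}=1$. At stage $i=0,1,\dots$, compute $l_i$ and $h_i$, and return tails with probability $1-(h_i^+/h_{i-1})^J$. If this does not happen and $l_i\ge0$, toss $J$ coins with probability $Z/h_i$ each, and return heads if and only if all show heads. Otherwise go to stage $i+1$.

Suppose $l_0,\dots,l_{i-1}<0$. Then the first test of stage $i$ is passed with total probability $(h_i^+)^J$. If $i$ is the first index with $l_i\ge0$, the probability of heads is therefore $Z^J$. If there is no such index, then $Z\le0$ and $h_i\le2^{-i}$ for all $i$, so the procedure returns tails almost surely. In all cases the probability of heads is $(Z^+)^J$.

*The cost.* Stage $i\ge1$ is reached only if $l_{i-1}<0$. By (5.3), this has probability at most $2^{-(i-1)J}$. Apart from descents, stage $i$ makes at most $J+1$ passes over $\mathcal L$ and over the blocks with $e_v>\eta_i$. Since $1(e_v>\eta_i)\le e_v/\eta_i$, the expected number of these inspections of the block at $v$ is at most
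$$(J+1)\,e_v\sum_{i\ge1}2^{-(i-1)J_0}\,2^{i\gamma/(1-\gamma)}\le KJe_v .$$

The final $J$ coins are tossed at only one stage $i$, with probability $h_i^J\le h_i$. Each of them descends through a given $v$ with probability at most $a_v\bar R_v/h_i$. The descents thus add at most $Je_v^{1/\gamma}\le Je_v$ inspections on average. Finally, the expected number of stages is bounded, which gives the bound on the other operations. ∎

**Proof of Theorem 3.1.** Let $\chi_u$ be the cost of generating the block at $u$. It is at least the size of that block, so an inspection costs $O(\chi_u)$. By Lemma 2.5(a), the conditional mean of $\chi_u$ given the blocks above $u$ is at most $K$. We regard all blocks and costs as generated in advance and revealed when needed.

*Step 1 of Sample.* By Lemma 2.5(b), this step makes at most $\sum_n2^{-n}=2$ expansions on average, whatever the root mark. Its expected cost and the expected size of its frontier are thus at most a constant $K_0$ that does not depend on $L$.

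*Step 1 of Core.* We have $P_j\ge\frac34P_0$ for every $j$. Each expansion therefore gives a regular block with conditional probability at least $\frac34P(\text{regular})>0$. Hence the expected cost of this step and $E|\mathcal L|$ are bounded. The law of this step does not depend on $L$.

*Step 2 of Core.* If $D\le La$, then (2.4) shows that at most $2L^\gamma$ nodes are expanded. Afterwards every frontier node has $\Pi_uR_u\le a$, so the returned value is $R$.

*Step 3 of Core.* On $\{I=0\}$, each $P_j$ is a multiple of $P$. The regular block thus has law $P(\cdot\mid\text{regular})$. Regularity does not involve $U$, and the subtrees below the block depend on it only through its marks. Hence $U$ is uniform and independent of everything else in the tree, given the outcome of Step 1, and we may redraw it.

The uniform law is the equal mixture of the laws $\mathrm{Beta}(J+1,L-J+1)$, $0\le J\le L$. We may therefore draw $J$ first and give $U$ the corresponding Beta law. The choice between the two branches depends only on $J$ and on revealed data other than $U$.

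Consider the first branch. The function $R(t)$ is affine, and $\Delta:=R(1)-R(0)\ge a$. Since $\gamma<1$,
$$R(1)-r(0)\le a+\sum_{u\in\mathcal L}\Pi_u(1)\bar R_u\le D .$$
Thus $[R(0),R(1)]\subset[r(0),r(0)+D]$. Lemma 4.1 applies to both coins, with $a_u=\Pi_u(0)/D$ and $a_u=\Pi_u(1)/D$, respectively.

Given the marked subtrees at $\mathcal L$, the rounds are i.i.d. The returned value has density proportional to $(y-R(0))^J(R(1)-y)^{L-J}$ on $[R(0),R(1)]$. This is exactly the conditional law of $R=R(0)+U\Delta$. A round succeeds with probability
$$\Big(\frac\Delta D\Big)^{L+1}\frac{J!\,(L-J)!}{(L+1)!}\ge\frac1{(L+1)2^LL^{L+1}}. \tag{5.4}$$

Put $e_v=(\Pi_v(1)/D)^\gamma B_v$. By (5.4) and Lemma 4.1, the expected cost of the branch given the subtrees is at most
$$K\Big(1+|\mathcal L|+\sum_v\chi_ve_v\Big).$$
The number $e_v$ is determined by the blocks above $v$, and $\sum_ve_v\le2$ by (2.4). Hence $E[\sum_v\chi_ve_v]\le K$, and the expected cost of the branch is bounded.

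*The recursion.* Define
$$\lambda(L)=\max_{B\le b}E\big[|\mathcal L|\,1(\text{Core}(B)\text{ reaches Step 4})\big].$$
Given the outcome of Step 1, Step 4 is reached with probability at most $1(D>La)+2J_0/(L+1)$. This tends to zero as $L\to\infty$, because $a>0$ and $D<\infty$. There are finitely many marks $B\le b$, and $E|\mathcal L|<\infty$ for each. Dominated convergence gives $\lambda(L)\to0$.

Choose $L$ so that $K_0\lambda(L)\le1/2$. Whatever its mark, a call of Sample then produces on average at most $1/2$ new calls of Sample. The expected number of calls at depth $n$ is at most $2^{-n}$. Each call has bounded expected cost, counting its calls of Core but not the new calls of Sample. The total expected cost is therefore bounded uniformly in $B$.

*Exactness.* Replace the calls at depth $n$ by ideal samplers from the required conditional laws. The subtrees at a frontier are conditionally independent, and Steps 2 and 3 of Core return values with the correct conditional law. Induction on the depth shows that the modified algorithm is exact. It agrees with the actual algorithm unless depth $n$ is reached, which has probability at most $2^{-n}$. Letting $n\to\infty$ completes the proof. ∎

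### 5.3. Proof of Theorem 3.2

**Proof of Lemma 2.6.** Along the heavy path $u_0,u_1,\dots$ we have
$$\Pi_{u_{n+1}}R_{u_{n+1}}=\Pi_{u_n}T_{u_n}\le\Pi_{u_n}R_{u_n}.$$
If the path is infinite, these numbers decrease to zero by (2.3) and (2.4). If it is finite, then $T_u=0$ at its last node. The intervals $[\Pi_uT_u,\Pi_uR_u]$ along the path thus cover $(0,R]$ and overlap only at endpoints. This proves the first claim.

For the second, note that $\omega_u\le1$ and
$$\omega_u\le\min\Big\{1,\frac{2\Pi_u(R_u-T_u)}x\Big\}\,1(2\Pi_uR_u>x)\le\Big(\frac{2\Pi_u}x\Big)^\kappa(R_u-T_u)^\gamma R_u^{\gamma q}.$$
These two bounds imply (2.6). ∎

Let $\widetilde P$ be the law under which one path is generated by $\alpha$-steps and all other subtrees have their original law. Let $V_n$ be the logarithm of the weight of the path after $n$ steps. This is a random walk with drift $\mu=E[\sum_iC_i^\alpha\log C_i]$. By (2.5), its increments have finite exponential moments near zero. Since $s\mapsto\rho_s$ is convex and $\rho_\gamma<1=\rho_\alpha$, we have $\mu>0$.

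For $z\ge1$ let $\tau=\inf\{n:V_n>\log z\}$. Lorden's inequality [23] bounds the mean overshoot of any nonnegative level by $\widetilde E[(V_1^+)^2]/\mu$. Together with Wald's identity, it gives
$$\widetilde E[V_\tau-\log z]\le K,\qquad\widetilde E[\tau]\le K(1+\log z). \tag{5.5}$$

**Lemma 5.1.** *For every $x_0>0$, we have $\inf_{x\ge x_0}x^\alpha P(R>x)>0$.*

**Proof.** Let $\mathcal K_z$ be the set of nodes with weight above $z$ that have no strict ancestor with this property. For $z\ge1$, the density of the $\alpha$-steps gives
$$E[|\mathcal K_z|]=\widetilde E[e^{-\alpha V_\tau}]\le z^{-\alpha},\qquad P(\mathcal K_z\ne\varnothing)=\widetilde E\big[e^{-\alpha V_\tau}/|\mathcal K_z|\big]. \tag{5.6}$$
Put $\delta=\min\{\alpha,\gamma(p+1)-\alpha\}$. For $z<1$ the set $\mathcal K_z$ consists of the root. Hence $E[|\mathcal K_z|]\le z^{-\delta}$ for all $z>0$.

Under $\widetilde P$, the set $\mathcal K_z$ consists of one node of the path and of nodes in subtrees that branch off before time $\tau$. Therefore
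$$\widetilde E[|\mathcal K_z|]\le1+E\Big[\sum_iC_i^\alpha\sum_jC_j^\delta\Big]\sum_{n\ge0}\widetilde E\big[e^{\delta(V_n-\log z)};\,V_n\le\log z\big].$$
The first expectation on the right is at most $E[NM^{(\alpha+\delta)/\gamma}]\le E[Nw]<\infty$. The series is bounded in $z$, because a transient random walk spends uniformly bounded expected time in unit intervals.

Jensen's inequality, (5.5) and (5.6) now give
$$P(\mathcal K_z\ne\varnothing)\ge z^{-\alpha}\,\frac{\exp\big(-\alpha\widetilde E[V_\tau-\log z]\big)}{\widetilde E[|\mathcal K_z|]}\ge\frac{z^{-\alpha}}K .$$
Choose $h>0$ with $P(Q>h)>0$. The value of $Q$ at the first node of $\mathcal K_z$ in breadth-first order is independent of the selection of that node. For both equations it follows that $P(R>hz)\ge P(Q>h)z^{-\alpha}/K$ for $z\ge1$. Monotonicity covers the remaining values of $x$. ∎

**Proof of Theorem 3.2.** We work with the rescaled model of Section 2.2 and any $x>0$. Undoing the rescaling changes only constants.

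*The quantity (4.2) is at most one.* Since $\Pi_u,\Pi_v>z$ and $\gamma<\alpha$, the product of its first two factors is at most $(z/\Pi_v)^{\alpha-\gamma}\le1$. By (2.6), it remains to prove that, at the node $u$,
$$\max\{1,(R-T)^\gamma R^{\gamma q}\}\le\bar w\beta^2\,\Gamma. \tag{5.7}$$
Put $B_0=1$, and recall that $R_i^\gamma\le B_i$. For both equations, Jensen's inequality gives
$$R^{\gamma q}\le\Big(\sum_{j\ge0}c_jB_j\Big)^q\le M^{q-1}\sum_{j\ge0}c_jB_j^q .$$
For every $j\ge1$ we have $R-T\le Q+\sum_{l\ge1,\,l\ne j}C_lR_l$, and so
$$(R-T)^\gamma\le\sum_{l\ge0,\,l\ne j}c_lB_l .$$
For the term $j=0$ we use $(R-T)^\gamma\le\sum_{l\ge0}c_lB_l$. Since $B_l\le B_l^q$, we obtain
$$(R-T)^\gamma R^{\gamma q}\le M^{q-1}\Big(\sum_{j\ne l}c_jc_lB_j^qB_l^q+\sum_jc_j^2B_j^q\Big).$$
The right-hand side is at least $M^{q+1}\ge1$. It is at most $\bar w\beta^2\Gamma$, because $M^{q+1}\le w$ and $\beta\ge1$. This proves (5.7).

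*The law of the output.* The algorithm generates a node $u$, the vectors along the path to $u$, the values at the nodes branching off this path, and the marks and values of the children of $u$. As reference measure for these data, take their law in the original tree, summed over $u$. In this reference measure each child of $u$ carries an independent copy of the pair $(B_\emptyset,R)$.

Fix $z$. On $\{\Pi_u>z\}$, the node $v$ is determined by the path, since it is the first node with weight above $z$. Steps 2, 3 and 4 contribute the densities
$$\Pi_v^\alpha,\qquad(1-\rho_\gamma)\rho_\gamma^n\cdot\rho_\gamma^{-n}\Big(\frac{\Pi_u}{\Pi_v}\Big)^\gamma,\qquad\Gamma,$$
respectively, and Step 5 contributes density one. Multiplying by (4.2), we obtain
$$P(\text{accept},R^*\in A\mid z)=\frac{(1-\rho_\gamma)z^\alpha}{\bar w\beta^2}\,E\Big[1(R\in A,R>x)\sum_{u\text{ heavy}}\frac{\omega_u\,1(\Pi_u>z)}{\min\{1,(2\Pi_u/x)^\kappa\}}\Big].$$
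Now average over $z=x\xi/2$, using
$$\int_0^1(\kappa-\alpha)\xi^{\kappa-\alpha-1}\Big(\frac{x\xi}2\Big)^\alpha1\Big(\Pi_u>\frac{x\xi}2\Big)\,d\xi=\frac{\kappa-\alpha}\kappa\Big(\frac x2\Big)^\alpha\min\{1,(2\Pi_u/x)^\kappa\}.$$
The minima cancel, and the $\omega_u$ sum to one by Lemma 2.6. This gives (3.1) with
$$K_*=\frac{2^\alpha\kappa\,\bar w\beta^2}{(\kappa-\alpha)(1-\rho_\gamma)} .$$
By Lemma 5.1, the acceptance probability $x^\alpha P(R>x)/K_*$ is bounded away from zero.

*The cost.* Since $z\le x$, (5.5) shows that Step 2 makes $O(1+\log^+x)$ steps on average. Step 3 makes a bounded number on average. Each step, and also the node $u$, creates a number of children with finite mean, by (2.5) and Assumption 2.1(b). By Theorem 3.1, the value at each child costs at most $K$ on average, whatever its mark. Step 6 is linear in the number of nodes created. The expected cost is therefore $O(1+\log^+x)$.

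Part (a) follows from (3.1) and Lemma 5.1. Part (b) follows from (3.1) and Wald's identity, since the expected number of repetitions is bounded. ∎

## References

[1] B. Basrak, M. Conroy, M. Olvera-Cravioto and Z. Palmowski. Importance sampling for maxima on trees. *Stochastic Process. Appl.* 148 (2022). arXiv:2004.08966.

[2] A. Beskos, S. Peluchetti and G. Roberts. ε-strong simulation of the Brownian path. *Bernoulli* 18 (2012).

[3] J. D. Biggins. Lindley-type equations in the branching random walk. *Stochastic Process. Appl.* 75 (1998).

[4] J. Blanchet, W. Cai, S. Mohanty and Z. Zhang. Large deviations of first passage times of branching random walks in $\mathbb R^d$: asymptotics and algorithms. arXiv:2506.15072.

[5] J. Blanchet, H. Lam and B. Zwart. Efficient rare-event simulation for perpetuities. *Stochastic Process. Appl.* 122 (2012).

[6] J. Blanchet and K. Sigman. On exact sampling of stochastic perpetuities. *J. Appl. Probab.* 48A (2011).

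[7] N. Chen and M. Olvera-Cravioto. Efficient simulation for branching linear recursions. *Proc. Winter Simulation Conference* (2015).

[8] J. F. Collamore, G. Diao and A. N. Vidyashankar. Rare event simulation for processes generated via stochastic fixed point equations. *Ann. Appl. Probab.* 24 (2014).

[9] J. F. Collamore, A. N. Vidyashankar and J. Xu. Rare event simulation for stochastic fixed point equations related to the smoothing transformation. *Proc. Winter Simulation Conference* (2013).

[10] M. Conroy and M. Olvera-Cravioto. Efficient rare event estimation for maxima of branching random walks. *Proc. Winter Simulation Conference* (2022).

[11] L. Devroye, J. A. Fill and R. Neininger. Perfect simulation from the Quicksort limit distribution. *Electron. Commun. Probab.* 5 (2000).

[12] L. Devroye and R. Neininger. Density approximation and exact simulation of random variables that are solutions of fixed-point equations. *Adv. Appl. Probab.* 34 (2002).

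[13] K. B. Ensor and P. W. Glynn. Simulating the maximum of a random walk. *J. Statist. Plann. Inference* 85 (2000).

[14] J. A. Fill and M. Huber. Perfect simulation of Vervaat perpetuities. *Electron. J. Probab.* 15 (2010).

[15] C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. *Ann. Appl. Probab.* 1 (1991).

[16] M. Huber. Nearly optimal Bernoulli factories for linear functions. *Combin. Probab. Comput.* 25 (2016). arXiv:1308.1562.

[17] P. R. Jelenković and M. Olvera-Cravioto. Implicit renewal theory and power tails on trees. *Adv. Appl. Probab.* 44 (2012). arXiv:1006.3295.

[18] P. R. Jelenković and M. Olvera-Cravioto. Maximums on trees. *Stochastic Process. Appl.* 125 (2015).

[19] R. M. Karp, M. Luby and N. Madras. Monte-Carlo approximation algorithms for enumeration problems. *J. Algorithms* 10 (1989).

[20] F. I. Karpelevich, M. Ya. Kelbert and Yu. M. Suhov. Higher-order Lindley equations. *Stochastic Process. Appl.* 53 (1994).

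[21] M. S. Keane and G. L. O'Brien. A Bernoulli factory. *ACM Trans. Model. Comput. Simul.* 4 (1994).

[22] W. S. Kendall and J. Møller. Perfect simulation using dominating processes on ordered spaces, with application to locally stable point processes. *Adv. Appl. Probab.* 32 (2000).

[23] G. Lorden. On excess over the boundary. *Ann. Math. Statist.* 41 (1970).

[24] R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In *Classical and Modern Branching Processes*, Springer (1997).

[25] C. J. Maddison, D. Tarlow and T. Minka. A\* sampling. *Adv. Neural Inf. Process. Syst.* 27 (2014).

[26] Ş. Nacu and Y. Peres. Fast simulation of new coins from old. *Ann. Appl. Probab.* 15 (2005).

[27] M. Olvera-Cravioto. Convergence of the population dynamics algorithm in the Wasserstein metric. *Electron. J. Probab.* 24 (2019).

[28] D. Siegmund. Importance sampling in the Monte Carlo study of sequential tests. *Ann. Statist.* 4 (1976).
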